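\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\da}{\text{-}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}

\title[Permutations avoiding sums of consecutive patterns]{On the asymptotics of permutations avoiding sums of consecutive patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use barred Callan sequences to count the permutations that avoid a direct sum of consecutive patterns. From this model we prove the conjecture of Bevan, Cheon and Kitaev on the pattern $12\da34$, and we obtain the growth rate and a stretched exponential factor for every sum of two or more blocks of length at least two. We close with some open problems.
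\end{abstract}

\maketitle

\section{Introduction}

Vincular patterns were introduced by Babson-Steingr\'imsson \cite{BS} in their classification of Mahonian statistics. A \emph{vincular pattern} is a permutation divided by dashes into \emph{blocks}. An occurrence of it is a subsequence in the same relative order, in which the letters of each block stand in adjacent positions. A pattern with only one block is called \emph{consecutive}. We let $\alpha_n(\sigma)$ denote the number of permutations of $\{1,\ldots,n\}$ without an occurrence of $\sigma$, and put
\[
A_\sigma(z)=\sum_{n=0}^\infty\alpha_n(\sigma)\frac{z^n}{n!}.
\]

If all blocks have length one, then $\alpha_n(\sigma)$ grows at most exponentially, by the theorem of Marcus-Tardos \cite{MT}. For a consecutive pattern of length at least three, Ehrenborg-Kitaev-Perry \cite{EKP} showed that $\alpha_n(\sigma)\sim c\,\rho^{-n}n!$ with positive constants $c$ and $\rho$. Elizalde \cite{E06} raised the problem of finding the asymptotics for the patterns between these two extremes (see also \cite{S}). He and Kitaev \cite{K} independently proved that
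\begin{align}\label{EK}
A_{1\da\tau}(z)=\exp\left(\int_0^zA_\tau(t)\,dt\right),
\end{align}
where $1\da\tau$ consists of the letter $1$, a dash, and a shifted consecutive pattern $\tau$.

The first case with two nontrivial blocks is $12\da34$. Here Elizalde \cite[Section 5]{E06} obtained upper and lower bounds, but not the growth rate. Bevan-Cheon-Kitaev \cite{BCK} showed that $\alpha_n(12\da34)$ also counts the naturally labelled posets on $\{1,\ldots,n\}$ that are $\{\mathbf3,\mathbf2+\mathbf2\}$-free. They proved a lower bound for the growth rate and conjectured, on the basis of series analysis, that
\begin{align}\label{conj}
\alpha_n(12\da34)\sim c\,(\log4)^{-n}\mu^{n^{1/3}}n^\beta\,n!
\end{align}
for some constants $c$, $\mu$ and $\beta$. We are not aware of an earlier proof. We prove \eqref{conj} with
\[
c=2e^{-3}\sqrt{\frac{\kappa}{3\pi}},\qquad \mu=e^{3\kappa},\qquad \beta=-\frac56,\qquad\text{where}\quad\kappa=\left(\frac{\pi^2}{4\log4}\right)^{1/3}.
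\]

This behaviour is shared by a large family. The \emph{sum} $\tau_1\oplus\cdots\oplus\tau_m$ of consecutive patterns is the vincular pattern with $m$ blocks, in which the $i$th block is ordered like $\tau_i$ and lies entirely below the next block. For instance, $12\oplus12=12\da34$ and $132\oplus21\oplus123=132\da54\da678$. For every sum $\sigma$ of $m\geq2$ blocks of length at least two we show that
\[
\alpha_n(\sigma)=n!\,\rho^{-n}\exp\left((3\kappa+o(1))n^{1/3}\right),
\]
where $\rho,\kappa>0$ are given explicitly in terms of the functions $A_{\tau_i}$. For $m=2$ we find $A_\sigma(z)$ in closed form, and an asymptotic equivalent of the type \eqref{conj}, always with $\beta=-5/6$.

The idea comes from the work of B\'enyi-Matsusaka \cite{BM} on symmetrized poly-Bernoulli numbers. They insert bars into Callan sequences, which are alternating arrangements of red and blue blocks, and they weight these sequences by left-to-right minima. We let the colour of a letter depend on a threshold, and let each bar record a new minimum of this threshold. For $12\da34$ the bars stand at the places where Elizalde \cite{E06} cuts a permutation to obtain his bounds. For general blocks we combine the model with the cluster method of Goulden-Jackson \cite{GJ} and with patience sorting (see \cite{AD}).

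Sections 2 and 3 set up the model. In Section 4 we treat sums of two blocks, and in Section 5 sums of any number of blocks. Section 6 contains the proof of \eqref{conj} and other consequences, and Section 7 lists what remains open.

\section{Coloured Callan sequences}

In this section we define Callan sequences with several colours and locate the singularity of their generating function. From now on $m\geq2$, the consecutive patterns $\tau_1,\ldots,\tau_m$ have length at least two, and
\[
\sigma=\tau_1\oplus\cdots\oplus\tau_m,\qquad A_i=A_{\tau_i},\qquad\omega_i=1/A_i.
\]

A \emph{word} is a finite sequence of distinct real numbers from an interval $(0,z)$. The \emph{volume} of a set of words is the sum over $n\geq0$ of its Lebesgue measures in $(0,z)^n$, the empty word having volume $1$. The words in a given relative order of length $n$ have volume $z^n/n!$. Hence $A_\sigma(z)$ is the volume of the words that avoid $\sigma$.

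\begin{definition}
A \emph{state} of size $z$ is a vector $g\in[0,\infty)^m$ with $|g|:=g_1+\cdots+g_m=z$. Its \emph{thresholds} are $t_i=g_1+\cdots+g_i$ for $0\leq i\leq m$, and the numbers in $(t_{i-1},t_i)$ have \emph{colour} $i$. A \emph{$g$-Callan sequence} is a word in which, for each $i$, no occurrence of $\tau_i$ consists only of letters of colour $i$. We put
\[
D(g)=1-\sum_{i=1}^m\bigl(1-\omega_i(g_i)\bigr).
\]
\end{definition}

\begin{example}
Let $m=2$ and $\tau_1=\tau_2=21$. Then every run of letters of one colour has to be increasing. These are the Callan permutations, counted by the poly-Bernoulli numbers $B_n^{(-k)}$ (see \cite{BM}), and
\begin{align}\label{pB}
\frac1{D(x,y)}=\frac{1}{e^{-x}+e^{-y}-1}=\sum_{n,k\geq0}B_n^{(-k)}\frac{x^n}{n!}\frac{y^k}{k!}.
\end{align}
Each bar in the sense of \cite{BM} multiplies this series by $e^{-x-y}/D(x,y)$.
\end{example}

We recall the cluster method. For $j\geq1$, a \emph{$j$-cluster} of a consecutive pattern $\tau$ is a permutation (or a word) with $j$ marked occurrences of $\tau$ that cover all positions, such that each of them except the last shares a position with the next. Let $Q_j(z)$ be the exponential generating function of the $j$-clusters. Then \cite{GJ,EN12}
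\begin{align}\label{cluster}
\frac1{A_\tau(z)}=1-z-R_\tau(z),\qquad\text{where}\quad R_\tau(z)=\sum_{j=1}^\infty(-1)^jQ_j(z).
\end{align}
We also use Pringsheim's theorem: if a power series with non-negative coefficients has a finite positive radius of convergence, then this radius is a singular point.

\begin{lemma}\label{convex}
Let $\tau$ be a consecutive pattern of length $k\geq2$, let $\omega=1/A_\tau$, and let $\rho_\tau$ be the radius of convergence of $A_\tau$. If $k=2$, then $\omega(z)=e^{-z}$. If $k\geq3$, then $\rho_\tau$ is finite, $\omega$ is holomorphic in a disc of radius greater than $\rho_\tau$, and $\omega(\rho_\tau)=0$. In all cases $\omega'(0)=-1$ and
\[
\omega'(x)<0<\omega''(x)\qquad(0<x<\rho_\tau).
\]
\end{lemma}

\begin{proof}
The case $k=2$ is clear, and so are the statements about $\omega'=-A_\tau'/A_\tau^2$. For $k\geq3$ it suffices to find $x_0>0$ such that the series of $\omega$ converges absolutely at $x_0$, $\omega(x_0)<0$, and $\omega''>0$ on $(0,x_0)$. Indeed, $\rho_\tau$ is then the first positive zero of $\omega$, by Pringsheim's theorem.

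If $\tau$ is monotone, then $\omega(x)=\sum_{j\geq0}\bigl(x^{jk}/(jk)!-x^{jk+1}/(jk+1)!\bigr)$, see \cite{EN12}. Thus
\[
\omega''(x)=\sum_{j=1}^\infty\frac{x^{jk-2}}{(jk-2)!}\left(1-\frac{x}{jk-1}\right)>0\qquad(0<x<2).
\]
The series for $\omega(2)+1$ alternates and has decreasing terms. Its sum is at most $\frac43-\frac23+\frac4{45}$ for $k=3$, and at most $\frac23$ for $k\geq4$. So we can take $x_0=2$.

If $k=3$ and $\tau$ is not monotone, then $\omega(x)=1-\int_0^xe^{-t^2/2}dt$ by \cite{EN03}, and any large $x_0$ works.

Finally, let $k\geq4$ and let $\tau$ be non-monotone. We compare successive terms of \eqref{cluster}, as is done in \cite{E13}, but after differentiating twice. Two occurrences of $\tau$ cannot start at adjacent positions. Hence a $(j+1)$-cluster arises from a $j$-cluster of some length $n\geq k$ by appending $d$ letters, where $2\leq d\leq k-1$. The order of the new letters among themselves and relative to the last $k-d$ old letters is prescribed. It remains to interleave them with the other $n-k+d$ old letters, which can be done in at most $\binom{n-k+2d}{d}$ ways. This number is at most $\binom{n+d-2}{d}$ if $d\leq k-2$. If $d=k-1$, it equals $\frac{n+d-1}{n-1}\binom{n+d-2}{d}\leq2\binom{n+d-2}{d}$. Since
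\[
\binom{n+d-2}{d}\frac{x^{n+d-2}}{(n+d-2)!}=\frac{x^d}{d!}\cdot\frac{x^{n-2}}{(n-2)!},
\]
we get for $0<x\leq x_0:=1.07$
\[
\frac{Q_{j+1}''(x)}{Q_j''(x)}\leq\sum_{d=2}^{k-2}\frac{x^d}{d!}+\frac{2x^{k-1}}{(k-1)!}\leq\frac{x^2}2+\frac{x^3}3<0.99.
\]
This gives the absolute convergence, and $\omega''=Q_1''-Q_2''+\cdots$ satisfies $0<\omega''\leq Q_1''$. As $Q_1(x)=x^k/k!$, we conclude that $\omega(x_0)\leq1-x_0+x_0^4/24<0$.
\end{proof}

We write $\rho_i=\rho_{\tau_i}$ and let $\e_1,\ldots,\e_m$ denote the unit vectors.

\begin{lemma}\label{critical}
There is exactly one pair $(g^*,q)$ with $0<g_i^*<\rho_i$ for all $i$ and
\begin{align}\label{system}
\omega_1'(g_1^*)=\cdots=\omega_m'(g_m^*)=-q,\qquad D(g^*)=0.
\end{align}
It satisfies $0<q<1$ and $\rho:=|g^*|<\min_i\rho_i$. For $|g|\leq\rho$ we have
\begin{align}\label{DPsi}
D(g)=q(\rho-|g|)+\Psi(g),
\end{align}
where $\Psi(g)>0$ for $g\neq g^*$ and, with $s_i=\omega_i''(g_i^*)>0$,
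\begin{align}\label{Taylor}
\Psi(g^*+x)=\frac12\sum_{i=1}^ms_ix_i^2+O(\|x\|^3).
\end{align}
\end{lemma}

\begin{proof}
Let $Z$ be the set of states with $g_i\leq\rho_i$ for all $i$ and $D(g)\leq0$. It is closed, and it is non-empty because $D\to1-m$ as all $g_i\to\rho_i$. Choose $g^*\in Z$ of least size $\rho$. Since $D(0)=1$, we have $\rho>0$ and $D(g^*)=0$. If $\rho_i$ is finite, then $\rho_i\e_i\in Z$, so $\rho\leq\rho_i$ for all $i$. By minimality and continuity, $D\geq0$ on the whole simplex $|g|=\rho$, and $g^*$ minimizes $D$ there.

If $g_i^*=0$ and $g_j^*>0$, then $\omega_i'(g_i^*)=-1<\omega_j'(g_j^*)$, and $D$ decreases in the direction $\e_i-\e_j$. This is impossible. So $g^*$ is an interior point of the simplex, and \eqref{system} holds. Lemma \ref{convex} gives $0<q<1$.

For any solution of \eqref{system}, the identity \eqref{DPsi} holds whenever $g_i\leq\rho_i$ for all $i$, with
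\[
\Psi(g)=\sum_{i=1}^m\bigl(\omega_i(g_i)-\omega_i(g_i^*)+q(g_i-g_i^*)\bigr).
\]
By strict convexity, $\Psi(g)>0$ for $g\neq g^*$. Hence any solution is the unique element of $Z$ of least size. This proves the uniqueness, and also $\rho<\rho_i$. Taylor's formula gives \eqref{Taylor}.
\end{proof}

In particular, $0<D(g)\leq1$ for $|g|<\rho$.

\begin{proposition}
For $|g|<\rho$, the $g$-Callan sequences have volume $1/D(g)$.
\end{proposition}

\begin{proof}
Let $X$ be this volume, and $X_i$ the volume of the sequences that begin with colour $i$, both regarded as power series in $g$. Removing the first maximal run of one colour gives $X_i=(A_i(g_i)-1)(X-X_i)$, that is, $X_i=(1-\omega_i(g_i))X$. Together with $X=1+\sum_iX_i$ this yields $DX=1$. Convergence follows from Pringsheim's theorem on the ray through $g$.
\end{proof}

The constants in our results are $\rho$ and
\begin{align}\label{constants}
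\lambda=\pi(1-q)\Lambda\sqrt{\frac2q},\qquad\kappa=\left(\frac{\lambda^2}{4\rho}\right)^{1/3},
\end{align}
where
\begin{align}\label{Lambda}
\Lambda=\min\left\{\sum_{i=1}^{m-1}\frac1{a_i-a_{i+1}}\ :\ a_1>\cdots>a_m,\quad\sum_{i=1}^m\frac{a_i^2}{s_i}=1\right\}.
\end{align}
The minimum is attained, since the ellipsoid is compact and the sum tends to infinity when some $a_i-a_{i+1}$ tends to $0$. For $m=2$, the Cauchy-Schwarz inequality gives $\Lambda=(s_1+s_2)^{-1/2}$.

\section{Barred Callan sequences with moving thresholds}

In this section we add bars to the model and show that the result counts the permutations avoiding $\sigma$. Put $p_i(u)=1+\omega_i'(u)$. By Lemma \ref{convex}, $0<p_i(u)<1$ for $0<u\leq\rho$.

\begin{definition}
A \emph{bar} at a state $g$ is a pair $(i,u)$ with $1\leq i<m$ and $0<u<g_i$. It has \emph{weight} $p_i(u)$ and \emph{drop} $d=g_i-u$, and it leads to the state
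\[
g^{i,u}=g-d(\e_i-\e_{i+1}).
\]
In other words, it lowers the threshold $t_i$ by $d$. A \emph{barred Callan sequence} starting at $g^{(0)}=g$ is an arrangement $w_0|w_1|\cdots|w_r$, where the $j$th bar $(i_j,u_j)$ leads from $g^{(j-1)}$ to $g^{(j)}$, and $w_j$ is a $g^{(j)}$-Callan sequence. For $|g|<\rho$, the total weight of these arrangements is
\begin{align}\label{Cdef}
C(g)=\frac1{D(g)}\sum_{r=0}^\infty\ \sum_{i_1,\ldots,i_r}\int\prod_{j=1}^r\frac{p_{i_j}(u_j)}{D(g^{(j)})}\,du_1\cdots du_r.
\end{align}
\end{definition}

The drops add up to at most $t_1+\cdots+t_{m-1}\leq(m-1)|g|$, and the passage from the $u_j$ to the drops preserves measure. Hence each domain of integration in \eqref{Cdef} has measure at most
\begin{align}\label{Volterra}
\bigl((m-1)|g|\bigr)^r/r!.
\end{align}
So the series converges. Separating the first bar, we obtain the recurrence
\begin{align}\label{rec}
D(g)C(g)=1+\sum_{i=1}^{m-1}\int_0^{g_i}p_i(u)\,C(g^{i,u})\,du.
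\end{align}
On the states of a fixed size $z<\rho$, the function $C$ is the only bounded measurable solution of \eqref{rec}, because the remainder after $r$ iterations tends to $0$ by \eqref{Volterra}.

\begin{example}
Let $\sigma=12\da34$. In a word that avoids $\sigma$, list the larger letters of the ascents and mark the left-to-right minima of this list, as in
\[
5\ 3\ \underline8\ 9\ 2\ \underline6\ 7\ 1\ \underline4.
\]
The marked letters are the bars. Between two marked letters $t>u$ stands a $(t,z-t)$-Callan sequence that ends below $u$. Its last run of colour $1$ contributes $e^t-e^{t-u}$ in place of $e^t$, and this explains the weight $p_1(u)=1-e^{-u}$.
\end{example}

For longer blocks an occurrence may overlap a bar, so we argue with signs.

\begin{theorem}\label{model}
The series $A_\sigma(z)$ converges for $|z|<\rho$, and
\[
A_\sigma(z)=C(z,0,\ldots,0)\qquad(0\leq z<\rho).
\]
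\end{theorem}

\begin{proof}
We first let $z>0$ be small. A \emph{piece} of type $i$ in a word $w$ is an occurrence of $\tau_i$, labelled with $i$. Its \emph{range} is the interval $[a,b]$ between its least and its greatest letter. We read the pieces in the order of their first positions, breaking ties by type. A piece of type $i$ is \emph{active} at a state if $t_{i-1}<a$ and $b<t_i$. An active piece replaces $t_i$ by $b$ if $i<m$, and stops the process if $i=m$. An inactive piece changes nothing.

Call a list of pieces of types $1,2,\ldots,i$ a \emph{chain} if they are read in this order and each range lies strictly below the next. The pieces of a chain share no letter, so the chains of length $m$ are exactly the occurrences of $\sigma$. Start the process at $(z,0,\ldots,0)$. By induction, $t_i$ for $1\leq i<m$ is at every moment the least possible greatest letter of a chain of length $i$ among the pieces read so far, or $z$ if there is no such chain. Hence the process stops if and only if $w$ contains $\sigma$. Let $F(g)$ be the volume of the words for which the process started at $g$ does not stop. Then $F$ is bounded and $A_\sigma(z)=F(z,0,\ldots,0)$. We show that $F$ satisfies \eqref{rec}.

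For a function $f$ on the states of size $z$ define $E_i[a,b]f$ as follows. Its value at $g$ is $0$ unless $t_{i-1}<a$ and $b<t_i$. In the latter case it is $f(g)-f(g^{i,b-t_{i-1}})$ for $i<m$, and $f(g)$ for $i=m$. For a piece $o$ of type $i$ and range $[a,b]$ write $E_o=E_i[a,b]$. If $o_1,\ldots,o_\ell$ are the pieces of $w$ in reading order, then the indicator that the process started at $g$ does not stop is
\begin{align}\label{product}
\bigl((1-E_{o_1})\cdots(1-E_{o_\ell})\mathbf1\bigr)(g),
\end{align}
where $\mathbf 1$ is the constant function. These operators obey two rules:
\begin{align}
E_i[a,b]\,E_i[a',b']&=E_i[\min(a,a'),\max(b,b')],\label{rule1}\\
E_i[a,b]\,E_j[a',b']&=E_j[a',b']\,E_i[a,b]=0\qquad(i<j,\ a'\leq b).\label{rule2}
\end{align}
In \eqref{rule1} neither factor moves $t_{i-1}$, so both sides vanish unless $t_{i-1}<\min(a,a')$. Suppose that this holds. For $i=m$ both sides are the identity. For $i<m$, let $S_b$ be the substitution $t_i\mapsto\min(t_i,b)$. Then the rule reads $(1-S_b)(1-S_{b'})=1-S_{\max(b,b')}$, which follows from $S_bS_{b'}=S_{\min(b,b')}$. For the first product in \eqref{rule2} we may assume $b<t_i$. Then $t_{j-1}\geq a'$ both before and after $t_i$ is replaced by $b$, so the product vanishes. For the second product we may assume $t_{j-1}<a'$. Then $t_i<b$, and moving $t_j$ does not change this.

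Now expand \eqref{product} as a signed sum over all sets of marked pieces. Two pieces that share a position have intersecting ranges. So their operators commute, and have product $0$ if their types differ. Suppose that two marked pieces $o$ and $o'$ of different types share a position, and that $o$ is read first. Every piece read between them starts inside $o$. We can therefore move $E_o$ next to $E_{o'}$, and the term vanishes.

In each remaining term the word splits uniquely into uncovered letters and clusters, each cluster having a single type. By \eqref{rule1}, a $j$-cluster of type $i$ with least letter $a$ and greatest letter $b$ contributes $(-1)^jE_i[a,b]$. A word of length $n$ has at most $mn$ pieces, and each $E_o$ has supremum norm at most $2$. Hence for $z<3^{-m}$ the integral of the expansion over all words converges absolutely.

We separate the first factor of the splitting. The empty word gives $1$, and an uncovered first letter gives $zF(g)$. The clusters of type $i$ with all letters in $(t_{i-1},t_{i-1}+u)$ have signed volume $R_{\tau_i}(u)$. Thus
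\[
F(g)=1+zF(g)+\sum_{i=1}^mR_{\tau_i}(g_i)F(g)-\sum_{i=1}^{m-1}\int_0^{g_i}R_{\tau_i}'(u)F(g^{i,u})\,du.
\]
By \eqref{cluster}, $1-z-\sum_iR_{\tau_i}(g_i)=D(g)$ and $-R_{\tau_i}'=p_i$. So this is \eqref{rec}, and $F=C$ for small $z$.

Finally, fix $z_0<\rho$ and rescale all states in \eqref{Cdef} to size $1$. By compactness, there is a complex neighbourhood of $[0,z_0]$ on which $zp_i(zu)$ and $1/D(z\gamma)$ are holomorphic in $z$ and bounded, uniformly for $0\leq u\leq1$ and all states $\gamma$ of size $1$. By \eqref{Volterra}, $C(z,0,\ldots,0)$ extends holomorphically to this neighbourhood. Pringsheim's theorem and the identity theorem complete the proof.
\end{proof}

\begin{corollary}
The numbers $\alpha_n(\tau_1\oplus\cdots\oplus\tau_m)$ depend only on the series $A_1,\ldots,A_m$. In particular, any block may be reversed or complemented.
\end{corollary}

For $m=2$ and $\tau_1$ of length two this is due to Elizalde \cite[Propositions 5.2 and 5.3]{E06}.

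\section{Sums of two blocks}

With two blocks there is only one threshold to move, and the recurrence can be solved.

\begin{theorem}\label{egf}
For $\sigma=\tau_1\oplus\tau_2$ and $0\leq z<\rho$, we have
\[
A_\sigma(z)=A_1(z)\exp\left(\int_0^z\frac{1+\omega_1'(t)}{\omega_1(t)+\omega_2(z-t)-1}\,dt\right).
\]
\end{theorem}

\begin{proof}
Put $G(t)=D(t,z-t)C(t,z-t)$. By \eqref{rec},
\[
G(t)=1+\int_0^t\frac{p_1(u)}{D(u,z-u)}G(u)\,du,
\]
so $G(z)$ is the exponential in the statement. Since $D(z,0)=\omega_1(z)$, the claim follows from Theorem \ref{model}.
\end{proof}

\begin{remark}
For small $z$ the proofs also allow blocks of length one, for which $\omega_i=1$. The case $\tau_1=1$ of Theorem \ref{egf} is then \eqref{EK}.
\end{remark}

\begin{theorem}\label{two}
For $\sigma=\tau_1\oplus\tau_2$, the limit $L=\lim_{z\to\rho-}A_\sigma(z)\exp(-\lambda/\sqrt{\rho-z})$ exists and is positive, and
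\[
\alpha_n(\sigma)\sim L\sqrt{\frac\kappa{3\pi}}\;\rho^{-n}e^{3\kappa n^{1/3}}n^{-5/6}\,n!.
\]
\end{theorem}

\begin{proof}
Write $A_\sigma=A_1e^I$, where
\[
I(z)=\int_0^1\frac{z\,p_1(\gamma z)}{H(\gamma,z)}\,d\gamma,\qquad H(\gamma,z)=D(\gamma z,(1-\gamma)z).
\]
We have $H=\omega_1(\gamma z)\,\omega_2((1-\gamma)z)\,(1-P_\gamma(z))$ with
\[
P_\gamma(z)=\bigl(A_1(\gamma z)-1\bigr)\bigl(A_2((1-\gamma)z)-1\bigr).
\]
The first two factors of $H$ have no zero for $|z|\leq\rho$, because $\rho<\min(\rho_1,\rho_2)$. The series $P_\gamma$ has non-negative coefficients, and $P_\gamma(\rho)\leq1$ by \eqref{DPsi}. It vanishes for $\gamma=0,1$, and otherwise its coefficients of $z^2$ and $z^3$ are positive. Hence $|P_\gamma(z)|<1$ for $|z|\leq\rho$, $z\neq\rho$. So the formula $A_\sigma=A_1e^I$ holds in the disc $|z|<\rho$, and $A_\sigma$ is bounded there outside any neighbourhood of $\rho$.

Next, we study $I$ near $\rho$. Put $s=s_1+s_2$. By Lemma \ref{critical}, the only zero of $H(\cdot,\rho)$ in $[0,1]$ is the interior point $\gamma^*=g_1^*/\rho$, and at $(\gamma^*,\rho)$ we have
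\[
H=\partial_\gamma H=0,\qquad\partial_\gamma^2H=\rho^2s,\qquad\partial_zH=-q.
\]
By the Weierstrass preparation and division theorems, near this point
\[
\frac{z\,p_1(\gamma z)}{H(\gamma,z)}=\frac{a(z)+b(z)(\gamma-\gamma_0(z))}{(\gamma-\gamma_0(z))^2+\delta(z)}+(\text{a holomorphic function}),
\]
where $a,b,\gamma_0,\delta$ are holomorphic and
\[
\gamma_0(\rho)=\gamma^*,\qquad a(\rho)=\frac{2(1-q)}{\rho s},\qquad\delta(z)=\frac{2q}{\rho^2s}(\rho-z)+O(|\rho-z|^2).
\]
Let $z\to\rho$ with $|z|<\rho$. Then $\operatorname{Re}(\rho-z)>0$, so $|\arg\sqrt\delta|\leq\pi/4+o(1)$, while $\operatorname{Im}\gamma_0=O(|\delta|)$. Thus the pole $\gamma_0+\mathrm i\sqrt\delta$ lies above the real axis and the pole $\gamma_0-\mathrm i\sqrt\delta$ lies below it. Deform the path of integration so that it passes above $\gamma^*$ on a fixed small semicircle. The integral over the new path is holomorphic at $z=\rho$, and the pole that we cross contributes $\pi a/\sqrt\delta+\pi\mathrm ib$. Therefore, for some constant $I_0$,
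\[
I(z)=\pi(1-q)\sqrt{\frac2{qs}}\,\frac1{\sqrt{\rho-z}}+I_0+o(1)=\frac\lambda{\sqrt{\rho-z}}+I_0+o(1).
\]
Hence $A_\sigma(z)\sim L\exp(\lambda/\sqrt{\rho-z})$ within the disc, where $L=A_1(\rho)e^{I_0}\neq0$. Taking $z$ real shows that $L>0$.

It remains to apply the saddle-point method \cite[Chapter VIII]{FS}. Put $z=\rho e^{-\zeta}$ with $\operatorname{Re}\zeta>0$ and $|\operatorname{Im}\zeta|\leq\pi$. We have $\lambda/\sqrt{\rho-z}=2\kappa^{3/2}\zeta^{-1/2}+o(1)$ as $\zeta\to0$, and $\operatorname{Re}\zeta^{-1/2}>0$. So
\[
L(\zeta):=A_\sigma(\rho e^{-\zeta})\exp\left(-2\kappa^{3/2}\zeta^{-1/2}\right)
\]
is bounded and tends to $L$ as $\zeta\to0$. Let $h=\kappa n^{-2/3}$ and $N=\kappa n^{1/3}$. Cauchy's formula on the line $\zeta=h(1+\mathrm iy)$ gives
\[
\frac{\rho^n\alpha_n(\sigma)}{n!}=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}L(\zeta)e^{N\Phi(y)}dy,\qquad\Phi(y)=1+\mathrm iy+\frac2{\sqrt{1+\mathrm iy}}.
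\]
Here $\Phi(y)=3-\frac34y^2+O(|y|^3)$ and $\operatorname{Re}\Phi(y)\leq1+2(1+y^2)^{-1/4}$. The part $|y|\geq1$ contributes $O(e^{2.7N})$. On $|y|\leq1$ we have $\operatorname{Re}\Phi(y)\leq3-y^2/4$, so we may rescale $y$ by $\sqrt N$ and use dominated convergence. The whole expression is asymptotic to
\[
\frac h{2\pi}Le^{3N}\sqrt{\frac{4\pi}{3N}}=L\sqrt{\frac\kappa{3\pi}}\,e^{3N}n^{-5/6}.\qedhere
\]
\end{proof}

\section{Sums of many blocks}

For $m\geq3$ we have no closed formula, but all terms in \eqref{Cdef} are positive. In this section we estimate them by comparing the $m-1$ thresholds with a single quantity that decreases at every bar.

\begin{proposition}\label{logA}
For every $m\geq2$, we have $\log A_\sigma(\rho-\eps)\sim\lambda/\sqrt\eps$ as $\eps\to0+$.
\end{proposition}

\begin{proof}
Let $a$ attain the minimum in \eqref{Lambda}, and put $c_i=a_i-a_{i+1}$ and $p=1-q$. Note that $p_i(g_i^*)=p$ for all $i$. Define the \emph{height} of a state by
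\[
y(g)=\sum_{i=1}^ma_i(g_i-g_i^*).
\]
A bar of type $i$ with drop $d$ lowers the height by $c_id$. We use the heights $y_j=y(g^{(j)})$ as variables in \eqref{Cdef}. Since $u_j=g^{(j)}_{i_j}$, this gives
\begin{align}\label{heights}
D(g)C(g)=\sum_{r=0}^\infty\ \sum_{i_1,\ldots,i_r}\int\prod_{j=1}^r\frac1{c_{i_j}}\cdot\frac{p_{i_j}(g^{(j)}_{i_j})}{D(g^{(j)})}\,dy_1\cdots dy_r,
\end{align}
where
\begin{align}\label{path}
g^{(j)}=g^{(j-1)}-(y_{j-1}-y_j)\frac{\e_{i_j}-\e_{i_j+1}}{c_{i_j}},
\end{align}
and we integrate over those $y(g)=y_0>y_1>\cdots>y_r$ for which all $u_j$ are positive. All states below have size $z=\rho-\eps$. Fix $0<\eta<1$.

We begin with the upper bound. By the Cauchy-Schwarz inequality, $y(g)^2\leq\sum_is_i(g_i-g_i^*)^2$. So there is a constant $M$, independent of $\eps$, such that for all $g$ and $i$
\[
\frac{p_i(g_i)}{D(g)}\leq V(y(g)),\qquad V(y):=\frac{(1+\eta)p}{q\eps+y^2/2}+M.
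\]
Indeed, by \eqref{DPsi} and \eqref{Taylor} the first summand suffices in a fixed small neighbourhood of $g^*$, and outside this neighbourhood $D\geq\Psi$ is bounded away from $0$. All heights lie in a fixed bounded interval $Y$. As $\sum_i1/c_i=\Lambda$, the $r$th term of \eqref{heights} is at most $(\Lambda\int_YV)^r/r!$. Since
\begin{align}\label{lorentz}
p\Lambda\int_{-\infty}^\infty\frac{dy}{q\eps+y^2/2}=\frac\lambda{\sqrt\eps}
\end{align}
and $1/D(z,0,\ldots,0)\leq A_1(\rho)$, Theorem \ref{model} gives
\[
\log A_\sigma(\rho-\eps)\leq(1+\eta)\frac\lambda{\sqrt\eps}+O(1).
\]

For the lower bound we use the sequences of states that stay near the line $g^*+\mathbb Rv$, where $v_i=a_i/s_i$. We have $\sum_ia_iv_i=\sum_is_iv_i^2=1$. The Lagrange condition for \eqref{Lambda} is
\begin{align}\label{Lagrange}
\sum_{i=1}^{m-1}\frac{\e_i-\e_{i+1}}{c_i^2}=\Lambda v,
\end{align}
where the multiplier is found by taking the scalar product with $a$. In particular, $\sum_iv_i=0$.

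Fix $T>0$. The constants below may depend on $T$ and $\eta$. Let $\mathcal G$ be the set of states with
\[
0\leq g_i-g_i^*-T\sqrt\eps\,v_i\leq\eps\qquad(1\leq i<m).
\]
Every $g\in\mathcal G$ satisfies $g=g^*+T\sqrt\eps\,v+O(\eps)$, and it is reached from $(z,0,\ldots,0)$ by the bars $(1,g_1),\ldots,(m-1,g_{m-1})$. Applying \eqref{rec} $m-1$ times and using $D\leq1$, we get for small $\eps$
\begin{align}\label{start}
A_\sigma(z)\geq(p\eps/2)^{m-1}\inf_{g\in\mathcal G}D(g)C(g).
\end{align}

Take $g\in\mathcal G$, so that $y_0=y(g)=T\sqrt\eps+O(\eps)$. Put
\[
J=[-T\sqrt\eps,\,y_0],\qquad W(y)=\frac{(1-\eta)p}{q\eps+y^2/2}.
\]
Let $y_1>\cdots>y_r$ be the points of a Poisson process on $J$ with intensity $\Lambda W$. Give the points independent types, choosing type $i$ with probability $1/(\Lambda c_i)$. This random configuration has density
\[
\exp\left(-\Lambda\int_JW\right)\prod_{j=1}^r\frac{W(y_j)}{c_{i_j}}.
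\]
Define $g^{(j)}$ by \eqref{path}, and call the configuration \emph{good} if $\|g^{(j)}-g^*-y_jv\|\leq\eps^{2/3}$ for all $j$. For small $\eps$, all coordinates of all $g^{(j)}$ in a good configuration are positive. Moreover, $p_i(g_i^{(j)})=p+O(\sqrt\eps)$ and
\[
D(g^{(j)})=q\eps+y_j^2/2+O(\eps^{7/6})
\]
by \eqref{DPsi} and \eqref{Taylor}. So $p_i(g^{(j)}_i)/D(g^{(j)})\geq W(y_j)$, and \eqref{heights} yields
\begin{align}\label{good}
D(g)C(g)\geq\exp\left(\Lambda\int_JW\right)\mathbb P(\text{good}).
\end{align}

We check that $\mathbb P(\text{good})\to1$, uniformly in $g\in\mathcal G$. The intensity is at least a positive constant times $1/\eps$, and $J$ has length $O(\sqrt\eps)$. So with probability tending to $1$ all gaps $y_{j-1}-y_j$ are at most $\eps^{9/10}$, and then the sum of their squares is $O(\eps^{7/5})$. Condition on such points. By \eqref{path} and \eqref{Lagrange}, the vectors
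\[
g^{(j)}-g+(y_0-y_j)v\qquad(0\leq j\leq r)
\]
are the partial sums of independent random vectors with mean zero and total variance $O(\eps^{7/5})$. By Kolmogorov's inequality, applied to each coordinate, they all have norm at most $\eps^{2/3}/2$ with probability $1-O(\eps^{1/15})$. Since $g-g^*-y_0v=O(\eps)$, the configuration is then good.

Combining \eqref{start} and \eqref{good}, we obtain
\[
\liminf_{\eps\to0+}\sqrt\eps\,\log A_\sigma(\rho-\eps)\geq(1-\eta)p\Lambda\int_{-T}^T\frac{dy}{q+y^2/2}.
\]
Now let $T\to\infty$ and $\eta\to0$, and use \eqref{lorentz}.
\end{proof}

\begin{theorem}\label{many}
Let $\sigma$ be a sum of $m\geq2$ consecutive patterns of length at least two. With $\rho$ from Lemma \ref{critical} and $\kappa$ from \eqref{constants}, we have
\[
\alpha_n(\sigma)=n!\,\rho^{-n}\exp\left((3\kappa+o(1))n^{1/3}\right).
\]
\end{theorem}

\begin{proof}
Put $f_n=\rho^n\alpha_n(\sigma)/n!$ and $U(h)=\sum_nf_ne^{-hn}$. By Proposition \ref{logA}, $\log U(h)\sim2\kappa^{3/2}h^{-1/2}$ as $h\to0+$. The inequality $f_n\leq e^{hn}U(h)$ at $h=\kappa n^{-2/3}$ gives
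\begin{align}\label{upper}
\log f_n\leq(3\kappa+o(1))n^{1/3}.
\end{align}

For the converse fix $\delta>0$, and put $N=(1+\delta)n$ and $h=\kappa N^{-2/3}$, so that $\log U(h)\sim2\kappa N^{1/3}$. By \eqref{upper}, for each $\eta>0$ we have, uniformly in $j=xN$,
\[
\log\left(f_je^{-hj}\right)\leq\kappa N^{1/3}\left((3+\eta)x^{1/3}-x\right)+O(1).
\]
The function $3x^{1/3}-x$ attains its maximum $2$ only at $x=1$. Hence, if $\eta$ is small enough, then $(3+\eta)x^{1/3}-x\leq2-\eta-\eta x$ whenever $j\notin[n,(1+2\delta)n]$. These terms contribute $o(U(h))$ to $U(h)$. Therefore some $j\in[n,(1+2\delta)n]$ satisfies
\[
\log f_j\geq(2\kappa-o(1))N^{1/3}+hn\geq(3\kappa-o(1))n^{1/3},
\]
where we used $2N^{1/3}+nN^{-2/3}\geq3n^{1/3}$.

If a word avoids $\sigma$, then so do its first $n$ letters and its remaining letters. Thus $f_j\leq f_nf_{j-n}$. Applying \eqref{upper} to $f_{j-n}$, we get
\[
\liminf_{n\to\infty}n^{-1/3}\log f_n\geq3\kappa\left(1-(2\delta)^{1/3}\right),
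\]
and $\delta$ is arbitrary.
\end{proof}

\section{Applications}

We start with the pattern $12\da34$ and the conjecture of Bevan-Cheon-Kitaev.

\begin{theorem}\label{BCK}
Let $b=2e^{-z/2}$. For $0\leq z<\log4$, we have
\[
A_{12\da34}(z)=\exp\left(\frac z2+\frac2{\sqrt{b^2-1}}\arctan\left(\sqrt{\frac{b+1}{b-1}}\,\tanh\frac z4\right)\right).
\]
With $\kappa=(\pi^2/(4\log4))^{1/3}$,
\[
\alpha_n(12\da34)\sim2e^{-3}\sqrt{\frac\kappa{3\pi}}\;(\log4)^{-n}e^{3\kappa n^{1/3}}n^{-5/6}\,n!.
\]
Thus \eqref{conj} holds with $c\approx0.0357$, $\mu\approx37.93$ and $\beta=-5/6$.
\end{theorem}

\begin{proof}
Here $\omega_1(x)=\omega_2(x)=e^{-x}$. So $g^*=(\log2,\log2)$ and $q=s_1=s_2=1/2$, whence $\rho=\log4$, $\Lambda=1$ and $\lambda=\pi$. Average the integrand of Theorem \ref{egf} with its image under $t\mapsto z-t$. This gives
\begin{align}\label{logform}
\log A_{12\da34}(z)=\frac z2+\frac12\int_0^z\frac{dt}{e^{-t}+e^{t-z}-1}=\frac z2+\int_0^{z/2}\frac{du}{b\cosh u-1}.
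\end{align}
The substitution $w=\tanh(u/2)$ turns the last integrand into $2\,dw/(b-1+(b+1)w^2)$, and the closed form follows.

As $z\to\rho-$, we have $b\to1$ and $b^2-1=e^{\rho-z}-1$. From $\arctan X=\pi/2-1/X+O(X^{-3})$ we get
\[
\log A_{12\da34}(z)=\frac\pi{\sqrt{\rho-z}}+\frac\rho2-\coth\frac\rho4+o(1)=\frac\pi{\sqrt{\rho-z}}+\log2-3+o(1).
\]
So $L=2e^{-3}$ in Theorem \ref{two}.
\end{proof}

By the bijection in \cite{BCK}, the same formulas count the $\{\mathbf3,\mathbf2+\mathbf2\}$-free naturally labelled posets. They can also be expressed through the diagonal sums of poly-Bernoulli numbers.

\begin{corollary}\label{recurrence}
Let $\alpha_n=\alpha_n(12\da34)$ and $d_j=\sum_{k=0}^jB_{j-k}^{(-k)}$. For $n\geq0$, we have
\[
2\alpha_{n+1}=\alpha_n+\sum_{j=0}^n\binom njd_j\,\alpha_{n-j}.
\]
\end{corollary}

\begin{proof}
By \eqref{pB} and the beta integral, the first integral in \eqref{logform} equals $\sum_jd_jz^{j+1}/(j+1)!$. Differentiate \eqref{logform} and compare coefficients.
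\end{proof}

For example, $d_0,\ldots,d_6=1,2,4,10,32,126,588$ give $\alpha_1,\ldots,\alpha_7=1,2,6,23,107,585,3669$.

Next, we take any number of blocks of length two. Let $\Lambda_m$ denote the minimum \eqref{Lambda} with all $s_i$ replaced by $1$.

\begin{corollary}
Let $\sigma=12\da34\da\cdots\da(2m-1)(2m)$ with $m\geq2$. Then Theorem \ref{many} holds with
\[
\rho=m\log\frac m{m-1},\qquad\kappa=\left(\frac{\pi^2\Lambda_m^2}{2(m-1)^2\rho}\right)^{1/3}.
\]
The sequence $\alpha_n(\sigma)$ satisfies no nontrivial linear recurrence with polynomial coefficients.
\end{corollary}

\begin{proof}
The solution of \eqref{system} is $e^{-g_i^*}=q=1-1/m$. So $s_i=q$ and $\Lambda=\Lambda_m/\sqrt q$, which gives the constants. If there were a recurrence, it could be chosen with rational coefficients. Then $A_\sigma$ would satisfy a linear differential equation over $\mathbb Q[z]$, and its singular point $\rho$ would be algebraic. But $e^\rho$ is rational and $\rho\neq0$, contrary to the Hermite-Lindemann theorem.
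\end{proof}

\begin{example}
For $m=3$ we have $\frac1{a_1-a_2}+\frac1{a_2-a_3}\geq\frac4{a_1-a_3}\geq2\sqrt2$, with equality at $a=(1,0,-1)/\sqrt2$. Hence $\Lambda_3=2\sqrt2$ and
\[
\alpha_n(12\da34\da56)=n!\left(\log\frac{27}8\right)^{-n}\exp\left((3+o(1))\left(\frac{\pi^2n}{\log(27/8)}\right)^{1/3}\right).
\]
\end{example}

Lastly, the growth rate does not depend on the order in which the blocks are written.

\begin{proposition}\label{shuffle}
Let $\sigma'$ be obtained from the sum $\sigma$ by rearranging its blocks without changing their letters. Then $(\alpha_n(\sigma')/n!)^{1/n}\to1/\rho$.
\end{proposition}

\begin{proof}
Let $P_n$ and $P_n'$ be the probabilities that a uniform word in $(0,1)^n$ avoids $\sigma$ and $\sigma'$, respectively. Both sequences are submultiplicative, so their $n$th roots converge. We show that the second limit is at most the first. The same argument applies with the roles exchanged, and then Theorem \ref{many} gives the claim.

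Divide $(0,1)$ into $M$ equal cells, and call an occurrence \emph{separated} if its letters lie in distinct cells. The probability $P_{n,M}$ that there is no separated occurrence of $\sigma$ is submultiplicative in $n$, and $P_{n,M}\leq P_n+n^2/M$. Given $\theta>\lim P_n^{1/n}$, we can therefore choose $\ell$ and then $M$ with $P_{\ell,M}<\theta^\ell$. It follows that $P_{n,M}=O(\theta^n)$.

Read a word that avoids $\sigma'$, and insert a bar as soon as the segment after the previous bar contains a separated occurrence of $\sigma$. If $m$ segments contained such occurrences on the same set of cells, then one suitable block from each of them would form $\sigma'$. So there are fewer than $m2^M$ bars. After deleting the letter before each bar, no segment contains a separated occurrence of $\sigma$. Summing over the positions of the bars, we get $P_n'\leq n^{O(1)}\theta^n$.
\end{proof}

\section{Further problems}

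For three or more blocks we have determined $\rho$ and $\kappa$, but not an asymptotic equivalent. We expect the following.

\begin{conjecture}
For every sum $\sigma$ of $m\geq3$ consecutive patterns of length at least two, there are constants $c>0$ and $\beta$ such that
\[
\alpha_n(\sigma)\sim c\,\rho^{-n}e^{3\kappa n^{1/3}}n^\beta\,n!.
\]
\end{conjecture}

A proof would have to take into account the fluctuations of the states around the line $g^*+\mathbb Rv$, so $\beta$ may differ from $-5/6$.

Proposition \ref{shuffle} gives the growth rate for patterns such as $34\da12\da56$. We do not know whether a stretched exponential factor appears for them, or for patterns whose blocks have interleaved values.

Finally, the proof of Theorem \ref{model} uses cancellation, although all weights in \eqref{Cdef} are positive. A proof without signs for arbitrary blocks would be desirable, as would a bijective proof of Corollary \ref{recurrence}.

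\end{document}
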